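\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[The support function inequality for $p$-minimal tubes]{A short proof of the support function inequality for $p$-minimal tubes}
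\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(\tau,\cdot)$ be the support function of the section at height $\tau$ of a compact $p$-minimal hypersurface spanning two horizontal hyperplanes. Tkachev recently proved that $H$ is a viscosity subsolution of a degenerate elliptic inequality. We derive this theorem, in full generality, from the second derivative test for one function of one variable. The test bounds the second fundamental form of an arbitrary hypersurface at a contact point, and the theorem follows by taking a weighted trace. No elliptic operator, convex hull property or prior regularity of contact points is needed.

We also obtain the semiconvexity of $H$ from a single second difference, and we recover the resulting bounds for the distance between the hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
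What does the minimal surface equation say about the size of the horizontal sections of a hypersurface? Miklyukov and Vedenyapin \cite{MV86} answered with a differential inequality for the largest distance from a section to a vertical axis. It bounds the height of minimal tubes of dimension $n\ge3$. Tkachev \cite{T97} replaced this distance by the circumradius and treated $p$-minimal hypersurfaces. In \cite{T26} he found an inequality for the whole support function of the sections, valid in any topology. Among its consequences is an extension of the sharp height bound of Bernstein and Breiner \cite{BB14} for minimal surfaces in $\R^3$.

The purpose of this note is to give a short, elementary proof of that inequality.

\subsection{Hulls of sections}
Let $n\ge2$, $p>1$, $\tau_0<\tau_1$ and $\Pi_\tau=\{x_{n+1}=\tau\}$. Throughout, $M$ is a compact connected $n$-manifold with boundary, and
\[
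x=(y,x_{n+1})\colon M\to\R^n\times\R
\]
is a continuous map which is a $C^2$ immersion on the interior $M^\circ$. The set $x(\partial M)$ lies in $\Pi_{\tau_0}\cup\Pi_{\tau_1}$ and meets both hyperplanes. We call $M$ a \emph{$p$-minimal tube} if
\begin{equation}\label{eq:pmin}
H_M+(p-2)k_e=0
\end{equation}
at the \emph{regular} points of $M^\circ$, those where $\nabla x_{n+1}\ne0$. Here $H_M$ is the sum of the principal curvatures and $k_e$ is the normal curvature in the direction of $\nabla x_{n+1}$.

For $\tau\in[\tau_0,\tau_1]$ the section $\Sigma(\tau)=\{y(m):x_{n+1}(m)=\tau\}$ is compact, and it is nonempty because $M$ is connected. Its hull $\Omega(\tau)=\conv\Sigma(\tau)$ has the support function
\[
H(\tau,w)=\max_{y\in\Sigma(\tau)}\scal{y}{w},\qquad w\in\R^n .
\]

\subsection{Main results}
The following is the main theorem of \cite[Thm.~A, Thm.~5.3]{T26}, with the definition of a viscosity subsolution written out. The test functions there are $1$-homogeneous in $w$; we do not need this.

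\begin{theoremA}[Theorem~\ref{thm:main}, Lemma~\ref{lem:convex}]
Let $M$ be a $p$-minimal tube. Then $H$ is continuous on $(\tau_0,\tau_1)\times\R^n$. Let $\tau\in(\tau_0,\tau_1)$ and $|\theta|=1$, and let $P$ be a $C^2$ function with $P\ge H$ near $(\tau,\theta)$ and $P(\tau,\theta)=H(\tau,\theta)$. Then $\cR=D^2_wP(\tau,\theta)|_{\theta^\perp}$ is positive definite, and at $(\tau,\theta)$
\begin{equation}\label{eq:main}
P_{\tau\tau}\ \ge\ \frac{1+P_\tau^2}{p-1}\,\tr\cR^{-1}+\scal{\cR^{-1}b}{b},\qquad b=\mathrm{pr}_{\theta^\perp}\nabla_wP_\tau .
\end{equation}
\end{theoremA}

The regularity statement \cite[Thm.~B]{T26} also has a short proof.

\begin{theoremB}[Section~\ref{sec:semi}]
Let $M$ be a $p$-minimal tube. Then $H$ is locally semiconvex on $(\tau_0,\tau_1)\times\R^n$, and the singular part of its Hessian is positive semidefinite. At almost every $(\tau,\theta)\in(\tau_0,\tau_1)\times S^{n-1}$, it is twice differentiable and the conclusions of Theorem~A hold with $P=H$. For every $\tau\in(\tau_0,\tau_1)$, the hull $\Omega(\tau)$ has interior points and a unique supporting hyperplane at each boundary point.
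\end{theoremB}

For completeness we deduce the height bounds \cite[Thm.~D]{T26}. Let $B(\tau)$ be the mean value of $H(\tau,\cdot)$ over $S^{n-1}$, and put
\[
\beta=\frac{n-1}{p-1},\qquad G_\beta(s)=\int_1^s\frac{du}{\sqrt{u^{2\beta}-1}} .
\]

\begin{theoremC}[Section~\ref{sec:integrated}]
Let $M$ be a $p$-minimal tube.
\begin{enumerate}[label=(\roman*)]
\item If $n>p$, then $\tau_1-\tau_0\le2\,G_\beta(\infty)\inf B<\infty$.
\item Let $M$ be a minimal surface in $\R^3$, let $\Gamma_i=x(\partial M)\cap\Pi_{\tau_i}$, and let $2\pi\rho_i$ be the perimeter of $\conv\Gamma_i$. Then
\[
\tau_1-\tau_0\ \le\ \max_{0<\mu\le\min\{\rho_0,\rho_1\}}\mu\Big[\arccosh\frac{\rho_0}{\mu}+\arccosh\frac{\rho_1}{\mu}\Big].
\]
\item If equality holds in (ii), then $\Gamma_0,\Gamma_1$ are coaxial circles and $x(M)$ is a piece of a catenoid bounded by them. If moreover $x$ is an immersion up to the boundary and is injective on $\partial M$, then it is a diffeomorphism onto this piece.
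\end{enumerate}
\end{theoremC}

By (iii), the bound in (ii) is strict whenever some hull has an edge or some $\Gamma_i$ is disconnected.

\subsection{Relation to previous work}
\emph{The main inequality.} The only earlier proof of Theorem~A known to us is that of \cite{T26}. It takes the convexity of $H$ in $\tau$ from \cite[Thm.~2]{T97}, where it is derived from a convex hull property, and uses it to show that contact points are regular. It then introduces an elliptic operator on $M$ which annihilates the coordinates and applies it to $\scal{y}{w}-P(x_{n+1},w)$ for a variable direction field $w$. The result is diagonalized, evaluated by projection formulas, and optimized over the differential of $w$.

We keep from \cite{T26} the function $\scal{y}{w}-P$ and the idea of moving $w$ together with the point. We restrict this function to a single curve, along which $w$ moves on a straight line. Its first derivative shows that the contact point is regular. Its second derivative bounds the second fundamental form, with no equation involved. Equation \eqref{eq:pmin} then enters as a linear relation between $n$ numbers. The convexity in $\tau$ becomes a by-product of the same test, so none of the preparatory results above is needed.

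\emph{Other sources.} Estimating separately the mean curvature of the section and $k_e$ goes back to the proof of \cite[Thm.~4]{T97}, where $M$ is compared with a tube of spheres. For smooth, strictly convex level sets, the relation between the Hessians of a function and of its support function is known \cite{LS07}, and equality in \eqref{eq:main} with $p=2$ is a known form of the minimal surface equation; see e.g.\ \cite{Wang11}. Passing to inverse matrices in one-sided second-order expansions is familiar from the work of Alvarez, Lasry and Lions \cite{ALL97} on convex envelopes. For hulls of level sets as viscosity subsolutions, see \cite{CS06}.

\emph{The consequences.} In \cite{T26} semiconvexity is deduced from Theorem~A through gnomonic charts and a viscosity criterion for convexity. We use instead the standard principle that a maximum of uniformly $C^2$ functions is semiconvex \cite{CS04}. Steps~1 and~4 of Section~\ref{sec:semi} adapt \cite[Lemmas~4.2, 4.4]{T26}, and Section~\ref{sec:integrated} is a condensed form of the argument in \cite[\S7]{T26}.

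\subsection*{Organization}
Sections~\ref{sec:prelim}--\ref{sec:main} contain the whole proof of Theorem~A and rely on no cited result. Sections~\ref{sec:semi} and~\ref{sec:integrated} prove Theorems~B and~C.

\section{Preliminaries}\label{sec:prelim}

We identify $T_mM$ with its image under $dx$, and $\R^n$ with $\R^n\times\{0\}$. Suppose that a vector $N=(\theta,-c)$, $|\theta|=1$, is normal to $M$ at $m\in M^\circ$. Then we have the orthogonal splitting
\[
T_mM=\theta^\perp\oplus\R T,\qquad T=(c\theta,1),
\]
where $\theta^\perp$ is taken in $\R^n$. For a $C^2$ curve $\gamma$ in $M$ with $\gamma(0)=m$ and velocity $X$, put
\[
\II(X)=\scal{(x\circ\gamma)''(0)}{N}.
\]
This is $|N|$ times the second fundamental form of $M$ with respect to $N/|N|$.

The height has derivative $0$ along $\theta^\perp$ and derivative $1$ along $T$. So $m$ is regular and $\nabla x_{n+1}$ is parallel to $T$. Since $|T|^2=1+c^2$, equation \eqref{eq:pmin} at $m$ becomes
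\begin{equation}\label{eq:trace}
\sum_{i=1}^{n-1}\II(u_i)+\frac{p-1}{1+c^2}\,\II(T)=0,
\end{equation}
where $u_1,\dots,u_{n-1}$ is any orthonormal basis of $\theta^\perp$.

\section{Contact points}\label{sec:contact}

\begin{definition}
Let $\tau\in(\tau_0,\tau_1)$ and $|\theta|=1$. A \emph{contact point} for $(\tau,\theta)$ is a point $m\in M$ of height $\tau$ with $\scal{y(m)}{\theta}=H(\tau,\theta)$.
\end{definition}

Such a point exists by compactness, and its height forces it to lie in $M^\circ$. The next lemma does not use \eqref{eq:pmin}.

\begin{lemma}\label{lem:contact}
Let $m$ be a contact point for $(\tau,\theta)$ and let $V\subset\theta^\perp$ be a linear subspace. Suppose that, as $(t,\eta)\to0$ in $\R\times V$,
\begin{equation}\label{eq:jet}
H(\tau+t,\theta+\eta)\le H(\tau,\theta)+ct+\scal{q}{\eta}+\tfrac12Q(t,\eta)+o(t^2+|\eta|^2),
\end{equation}
where $c\in\R$, $q\in\R^n$ and $Q$ is a quadratic form. Then $N=(\theta,-c)$ is normal to $M$ at $m$, and
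\begin{equation}\label{eq:key}
\II(z+tT)+2\scal{z}{\eta}\ \le\ Q(t,\eta)\qquad\text{for all }z\in\theta^\perp,\ t\in\R,\ \eta\in V .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in V$ and $X\in T_mM$. Let $(y(s),\tau+\zeta(s))$ be the image of a $C^2$ curve in $M$ which passes through $m$ at $s=0$ with velocity $X$. Consider the $C^2$ function
\[
f(s)=H(\tau,\theta)+c\,\zeta(s)+s\scal{q}{\eta}+\tfrac12Q(\zeta(s),s\eta)-\scal{y(s)}{\theta+s\eta}.
\]
It vanishes at $0$. By the definition of $H$ we have $\scal{y(s)}{\theta+s\eta}\le H(\tau+\zeta(s),\theta+s\eta)$, so \eqref{eq:jet} gives $f(s)\ge o(s^2)$. Hence $f'(0)=0$ and $f''(0)\ge0$.

For $\eta=0$ we have $f'(0)=-\scal{X}{N}$. As $X$ is arbitrary, $N$ is normal. Now let $X=z+tT$, so that $\zeta'(0)=t$ and $y'(0)=z+tc\,\theta$. Since $\eta\perp\theta$,
\begin{align*}
0\le f''(0)&=Q(t,\eta)-\big(\scal{y''(0)}{\theta}-c\,\zeta''(0)\big)-2\scal{y'(0)}{\eta}\\
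&=Q(t,\eta)-\II(X)-2\scal{z}{\eta}.\qedhere
\end{align*}
\end{proof}

\section{The main inequality}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $M$ be a $p$-minimal tube, $\tau\in(\tau_0,\tau_1)$ and $|\theta|=1$. Suppose that \eqref{eq:jet} holds with $V=\theta^\perp$ and
\[
Q(t,\eta)=a\,t^2+2t\scal{b}{\eta}+\scal{\cR\eta}{\eta},
\]
where $b\in\theta^\perp$ and $\cR$ is a symmetric operator on $\theta^\perp$. Then $\cR$ is positive definite and
\[
a\ \ge\ \frac{1+c^2}{p-1}\,\tr\cR^{-1}+\scal{\cR^{-1}b}{b}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:contact} at a contact point for $(\tau,\theta)$. If $\scal{\cR z}{z}\le0$ for some $z\ne0$, then \eqref{eq:key} with $t=0$ and $\eta=kz$ gives $\II(z)+2k|z|^2\le0$ for all real $k$, which is absurd. So $\cR>0$. The choices $(z,t,\eta)=(u_i,0,\cR^{-1}u_i)$ and $(0,1,-\cR^{-1}b)$ in \eqref{eq:key} give
\[
\II(u_i)\le-\scal{\cR^{-1}u_i}{u_i},\qquad \II(T)\le a-\scal{\cR^{-1}b}{b}.
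\]
Substituting these bounds into \eqref{eq:trace} proves the theorem.
\end{proof}

The Taylor expansion of a test function $P$ is a bound of the form \eqref{eq:jet}, with $c=P_\tau$, $a=P_{\tau\tau}$ and $\cR$, $b$ as in Theorem~A. This proves \eqref{eq:main}. The continuity of $H$, which was not used, comes from the case $V=\{0\}$ of Lemma~\ref{lem:contact}.

\begin{lemma}\label{lem:convex}
For a $p$-minimal tube, each function $H(\cdot,\theta)$, $|\theta|=1$, is convex on $[\tau_0,\tau_1]$, and $H$ is continuous on $(\tau_0,\tau_1)\times\R^n$.
\end{lemma}

\begin{proof}
By compactness of $M$, the function $H(\cdot,\theta)$ is upper semicontinuous. If it is not convex, it exceeds its chord $\ell$ somewhere on an interval $[\alpha,\alpha']$. For small $\varepsilon>0$ the function $H(s,\theta)-\ell(s)-\varepsilon(s-\alpha)(\alpha'-s)$ then attains its maximum over $[\alpha,\alpha']$ at an interior point $\tau$. There \eqref{eq:jet} holds with $V=\{0\}$ and $Q=-2\varepsilon t^2$. By \eqref{eq:key}, $\II(u_i)\le0$ and $\II(T)<0$, contradicting \eqref{eq:trace}.

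Continuity follows, since $H$ is $1$-homogeneous and Lipschitz in $w$, with constant $\max_M|y|$.
\end{proof}

This completes the proof of Theorem~A.

\begin{remark}
Minimizing over $\eta$ in \eqref{eq:key} bounds the entire second fundamental form of any $C^2$ hypersurface at the contact point:
\[
\II(z+tT)\ \le\ a\,t^2-\scal{\cR^{-1}(z-tb)}{z-tb}.
\]
Theorem~A is a weighted trace of this inequality.
\end{remark}

\section{Semiconvexity of the support function}\label{sec:semi}

A function is \emph{locally semiconvex} if near each point it becomes convex after adding a quadratic polynomial. We use Alexandrov's theorem in the following form \cite[\S\S6.3--6.4]{EG15}. A convex function has a second-order Taylor expansion almost everywhere. Its distributional Hessian is a positive semidefinite matrix of measures, and the density of the absolutely continuous part is the Hessian of that expansion.

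\begin{proof}[Proof of Theorem~B]
\emph{Step 1: all contact points are regular.} Otherwise $T_mM$ is horizontal at a contact point $m$ for some $(\tau,\theta)$. Take a curve $(y(s),\tau+\zeta(s))$ through $m$ with velocity $(\theta,0)$. Then $\zeta(s)=O(s^2)$, and $H(\cdot,\theta)$ is Lipschitz near $\tau$ by Lemma~\ref{lem:convex}. Hence
\[
H(\tau,\theta)+s+O(s^2)=\scal{y(s)}{\theta}\le H(\tau+\zeta(s),\theta)=H(\tau,\theta)+O(s^2),
\]
which fails for small $s>0$.

\emph{Step 2: a second difference.} Let $I\subset(\tau_0,\tau_1)$ be a compact interval. By the continuity of $H$, the contact points with height in $I$ form a compact set. By Step~1 it is covered by finitely many $C^2$ charts with last coordinate $x_{n+1}$. Their coordinate lines give constants $\delta,C>0$ such that through each of these points $m$, of height $\tau$, there passes a curve $(y_m(t),\tau+t)$, $|t|\le\delta$, in $x(M)$ with $|y_m'|,|y_m''|\le C$.

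Given $\tau\in I$ and $w\in\R^n$, choose such an $m$ with $\scal{y_m(0)}{w}=H(\tau,w)$. For $|t|\le\delta$ and $v\in\R^n$,
\begin{align*}
H(\tau+t,w+v)&+H(\tau-t,w-v)-2H(\tau,w)\\
&\ge\scal{y_m(t)+y_m(-t)-2y_m(0)}{w}+\scal{y_m(t)-y_m(-t)}{v}\\
&\ge-C(|w|+1)(t^2+|v|^2).
\end{align*}
Thus near each point $H$ plus a quadratic polynomial is continuous and midpoint convex, hence convex.

\emph{Step 3: the pointwise inequality.} Alexandrov's theorem gives the sign of the singular part. Together with homogeneity, it gives a second-order expansion of $H$ at almost every $(\tau,\theta)$ with $|\theta|=1$. Theorem~\ref{thm:main} applies to this expansion.

\emph{Step 4: the hulls.} By Step~1, near a contact point $m$ the map $y$ embeds the level set as a hypersurface $S_m\subset\Sigma(\tau)$ of $\R^n$. If $\Omega(\tau)$ lay in a hyperplane, all points of height $\tau$ would be contact points. The nonempty compact set $\Sigma(\tau)$ would then be open in that hyperplane, which is impossible.

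Finally, write $y_0\in\partial\Omega(\tau)$ as a convex combination, with positive weights, of points of $\Sigma(\tau)$. Let one of them be $y(m)$, with $m$ of height $\tau$. Every supporting hyperplane at $y_0$ contains $y(m)$. So $m$ is a contact point, and that hyperplane is the tangent hyperplane of $S_m$ at $y(m)$.
\end{proof}

\section{Integrated consequences}\label{sec:integrated}

Write $\langle\!\langle\,\cdot\,\rangle\!\rangle$ for the mean value over $S^{n-1}$, and put $r=\tr\cR/(n-1)$, with $\cR$ computed from $H$. By Alexandrov's theorem for $H(\tau,\cdot)$, the distribution $\frac1{n-1}\Delta_SH+H$ on the sphere is a nonnegative measure whose absolutely continuous part has density $r$. Its mean value is $B$. Hence $\langle\!\langle r\rangle\!\rangle\le B$, with equality only if the singular part vanishes.

\begin{proof}[Proof of Theorem~C]
\emph{Step 1: averaging.} By Lemma~\ref{lem:convex}, $B$ is convex. For almost every $\tau$, dominated convergence gives $B'=\langle\!\langle H_\tau\rangle\!\rangle$, and Fatou's lemma for the nonnegative second differences gives $B''\ge\langle\!\langle H_{\tau\tau}\rangle\!\rangle$. Now use Theorem~B, the inequality $\tr\cR^{-1}\ge(n-1)/r$, and Jensen's inequality for the strictly convex function $(c,r)\mapsto(1+c^2)/r$, $r>0$. Almost everywhere,
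\begin{equation}\label{eq:B}
B''\ \ge\ \beta\,\Big\langle\!\!\Big\langle\frac{1+H_\tau^2}{r}\Big\rangle\!\!\Big\rangle\ \ge\ \beta\,\frac{1+B'^2}{\langle\!\langle r\rangle\!\rangle}\ \ge\ \beta\,\frac{1+B'^2}{B}\ >\ 0.
\end{equation}

\emph{Step 2: integration.} The continuous extension of $B|_{(\tau_0,\tau_1)}$ to $[\tau_0,\tau_1]$ is strictly convex and does not exceed $B$ at the endpoints. It attains its minimum $\mu=\inf B$ at a single point $\tau_*$. On $(\tau_*,\tau_1)$ the function $\frac12\log(1+B'^2)$ is nonnegative and nondecreasing, and by \eqref{eq:B} its derivative is at least $\beta(\log B)'$ almost everywhere. The increment of a nondecreasing function is at least the integral of its derivative. Integrating from $\tau_*$, and arguing symmetrically on the left, we get $\mu>0$ and $1+B'^2\ge(B/\mu)^{2\beta}$.

The function $g=\mu\,G_\beta(B/\mu)$ tends to $0$ at $\tau_*$ and is monotone and locally Lipschitz on each side of it. The last inequality says that $|g'|\ge1$ almost everywhere. Therefore
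\begin{equation}\label{eq:height}
\tau_1-\tau_0\ \le\ \int_{\tau_0}^{\tau_1}|g'|\,d\tau\ \le\ \mu\,G_\beta\Big(\frac{B(\tau_0)}{\mu}\Big)+\mu\,G_\beta\Big(\frac{B(\tau_1)}{\mu}\Big).
\end{equation}
If $n>p$, then $\beta>1$ and $G_\beta(\infty)<\infty$, which gives (i). In (ii), $G_1=\arccosh$. The height is harmonic and nonconstant, so $x_3(M^\circ)\subset(\tau_0,\tau_1)$ by the strong maximum principle. Hence $B(\tau_i)=\rho_i$ by Cauchy's perimeter formula, and (ii) follows.

\emph{Step 3: equality.} Equality in (ii) forces $|g'|=1$ almost everywhere, so $B=\mu\cosh((\tau-\tau_*)/\mu)$ on $(\tau_0,\tau_1)$. Then $B''=(1+B'^2)/B$, and the three weak inequalities in \eqref{eq:B} are equalities for almost every $\tau$. By strict convexity, at these levels $H_\tau=B'$ and $r=B$ almost everywhere on $S^1$, and there is no singular part. Thus $H-B$ is independent of $\tau$ and solves $\Delta_S(H-B)+(H-B)=0$. So $H=B+\scal{\xi}{\theta}$ for a fixed $\xi\in\R^2$.

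The hulls are therefore discs. Their boundary circles consist of extreme points, so they lie in the sections. Hence $x(M^\circ)$ contains the open catenoid piece
\[
|y-\xi|^2-\mu^2\cosh^2\frac{x_3-\tau_*}{\mu}=0,\qquad\tau_0<x_3<\tau_1 .
\]
The left side is a real-analytic function on the connected minimal surface $M^\circ$. Its zero set has positive area, so it vanishes identically. Thus $x(M)$ is the closed piece $K$, and $\Gamma_0,\Gamma_1$ are its boundary circles.

Under the additional hypotheses of (iii), $x\colon M\to K$ is a local diffeomorphism of compact connected surfaces with $x^{-1}(\partial K)=\partial M$. It is therefore a covering, and it has one sheet because it is injective on $\partial M$.
\end{proof}

\end{document}
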